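\documentclass[11pt,letterpaper,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\allowdisplaybreaks

\def\eps{\varepsilon}
\def\E{\mathbb{E}}
\def\R{\mathbb{R}}
\def\d{\mathrm{d}}
\def\btheta{\boldsymbol{\theta}}
\def\bxi{\boldsymbol{\xi}}
\def\bzeta{\boldsymbol{\zeta}}
\def\bSigma{\boldsymbol{\Sigma}}
\def\bOmega{\boldsymbol{\Omega}}
\def\A{\mathbf{A}}\def\B{\mathbf{B}}\def\C{\mathbf{C}}\def\D{\mathbf{D}}
\def\J{\mathbf{J}}\def\K{\mathbf{K}}\def\bL{\mathbf{L}}\def\M{\mathbf{M}}
\def\O{\mathbf{O}}\def\bP{\mathbf{P}}\def\Q{\mathbf{Q}}\def\S{\mathbf{S}}
\def\T{\mathbf{T}}\def\V{\mathbf{V}}\def\W{\mathbf{W}}\def\X{\mathbf{X}}
\def\Y{\mathbf{Y}}
\def\a{\mathbf{a}}\def\b{\mathbf{b}}\def\c{\mathbf{c}}\def\e{\mathbf{e}}
\def\m{\mathbf{m}}\def\n{\mathbf{n}}\def\p{\mathbf{p}}\def\s{\mathbf{s}}
\def\u{\mathbf{u}}\def\y{\mathbf{y}}\def\z{\mathbf{z}}\def\1{\mathbf{1}}
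\def\hm{\widehat{\mathbf{m}}}
\def\cG{\mathcal{G}}\def\cL{\mathcal{L}}\def\cN{\mathcal{N}}
\def\cO{\mathcal{O}}\def\cR{\mathcal{R}}\def\cT{\mathcal{T}}\def\cZ{\mathcal{Z}}
\def\Id{\mathrm{Id}}\def\op{\mathrm{op}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\sech}{sech}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Optimal spectral condition for free energy universality]{The optimal spectral condition for free energy universality in the orthogonally-invariant SK model}
\author{Claude}
\date{Autonomous unpublished manuscript}

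\begin{abstract}
We study Ising models with a deterministic, delocalized coupling matrix $\X$. Fan, Misiakiewicz, Wang, and Wen proved that when $\|\X\|_\op<1/2$, the free energy is replica-symmetric and equal to that of the orthogonally-invariant SK model. We prove this under the one-sided condition
\[\lambda_{\max}(\X)<1\]
and a weaker delocalization assumption, and we show that the constant $1$ is optimal. Any external field is allowed if $\X$ is conjugated by random signs.

For every limiting spectral law supported below $1$, we then compute the largest zero-field free energy that a delocalized matrix with outliers of a given size can have. This gives the exact threshold for universality. For Hadamard and sine couplings in zero field, we prove universality up to inverse temperature $6/5$. This is past the point where covariance bounds that are uniform in the field break down. For Sylvester's Hadamard matrices, universality fails above $16/e$.
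\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\X\in\R^{n\times n}$ be symmetric, let $h\in\R$, and consider the Ising model
\begin{equation}\label{eq:ising}
\mu(\btheta)=\frac1{\cZ}\exp\Big(\frac12\btheta^\top\X\btheta+h\sum_{i=1}^n\theta_i\Big),\qquad\btheta\in\{\pm1\}^n.
\end{equation}
When $\X$ has Haar-distributed eigenvectors, this is the orthogonally-invariant SK model. Marinari, Parisi, and Ritort \cite{MPR} proposed it as a substitute for models whose couplings are explicit and involve no randomness. The goal of this paper is to determine when the substitution gives the correct free energy.

Fan, Misiakiewicz, Wang, and Wen \cite[Corollaries 2.8 and 2.10]{FMWW} showed that it does, with a replica-symmetric limit, if $\|\X\|_\op<1/2$ and the powers of $\X$ are delocalized at the rate $n^{-1/2+\eps}$. We strengthen this in three ways.
\begin{enumerate}[1.]
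\item We prove the same conclusions whenever $\lambda_{\max}(\X)<1$. The negative eigenvalues need only be bounded, and no rate of delocalization is required. For each $\lambda>1$, universality fails among matrices of norm $\lambda$.
\item Suppose that $h=0$, the limiting spectral law is supported below $1$, and outlying eigenvalues may be as large as $\lambda$. We show that the largest possible free energy is
\[\max_{m\in[0,1]}\Big\{\frac\lambda2m^2+H(m)+\frac12\int_0^{1-m^2}\cR(w)\,\d w\Big\},\]
where $H$ is the binary entropy and $\cR$ is the R-transform. Universality holds exactly when $m=0$ is a maximizer.
\item Suppose that $h=0$ and $\X=\beta\O$, where $\O$ is symmetric and orthogonal with small entries. We prove universality for $\beta\le6/5$, where the previous range was $\beta<1/2$.
\end{enumerate}
Precise statements are given in Section \ref{sec:results}.

\subsection{Existing literature}
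\emph{Free energy.} The TAP functional of the orthogonally-invariant model was derived in \cite{PP,OW}. The replica-symmetric formula was proved at high temperature in \cite{BS} for $h=0$, in \cite{FW} for general $h$, and in \cite{FMWW} under the explicit condition above. The proof in \cite{FMWW} combines a dynamical mean-field limit, the log-Sobolev inequality of \cite{BB}, and universality of message passing \cite{DLS,WZF}. See \cite{MR} for related work under a spectral condition, based on log-concavity.

A recent preprint \cite{OAI} gives a variational formula at every temperature, for Haar eigenvectors and no outliers. It does not cover deterministic matrices, and Proposition \ref{prop:failure} shows that it cannot be extended to all delocalized ones. In the setting of \cite{OAI}, our contribution is to identify the limit as replica-symmetric in a larger range. The obstruction at low temperature, a Boolean top eigenvector, was already observed in \cite{MPR} for the sine model.

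\medskip
\emph{Functional inequalities.} Wang \cite{Wang} and Boban, Li, and Oveis Gharan \cite{BLO} used the Bochner method of \cite{BCDP} to bound spectral gaps beyond the range of \cite{BB}. Wang reports that Guo and Zhang have obtained a spectral gap whenever the entrywise hyperbolic tangent of the coupling matrix has largest eigenvalue below $1$. We need a covariance bound under this same condition. We include a short proof (Lemma \ref{lem:BL}) and do not claim the condition as new.

\subsection{Proof ideas}
We compare the Gibbs magnetization with an explicit martingale $\hm^t$ along the Polchinski flow \cite{BBD}, which trades the coupling matrix for a random field. The diffusion coefficient of $\hm^t$ is a TAP resolvent. Similar processes appear in algorithms for Gaussian disorder \cite{Mon,EMS,LSS}. We normalize the noise so that all coordinates of $\hm^t$ have exactly the same law.

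With no randomness in $\X$, the resolvent must be controlled using the randomness of the process itself. We show that a Poincar\'e inequality suffices for this (Lemma \ref{lem:words}). The lemma is a relative of the asymptotic freeness results of \cite{AF}, with no independence assumed. At the end of the flow the spins are independent, and a backward Gr\"onwall argument identifies $\hm^t$ with the true magnetization.

The exact threshold requires a TAP upper bound at \emph{every} magnetization. Such bounds are known for Gaussian disorder \cite{Belius}, and TAP formulas are known for spherical spins with general couplings \cite{BBF}. The difficulty here is that the variances $1-m_i^2$ may be aligned with $\X$. We run stochastic localization \cite{Eldan} only at the sites whose mean variance is currently largest. At these sites, monotonicity of the resolvent reduces the problem to the case of equal means.

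\section{Main results}\label{sec:results}

\subsection{Replica-symmetric free energy}
Throughout, $n\to\infty$, possibly along a subsequence.

\begin{assumption}\label{assump:X}
The matrices $\X\in\R^{n\times n}$ are deterministic and symmetric, with $\sup_n\|\X\|_\op<\infty$. There is a bounded random variable $\Lambda$ with $\E\Lambda=0$ and $\Var\Lambda>0$ such that for each fixed $k\ge1$,
\[\max_{i,j}\big|(\X^k)_{ij}-\E[\Lambda^k]\,1_{i=j}\big|\to0.\]
\end{assumption}

This is implied by \cite[Assumption 2.9]{FMWW}, and it implies that the empirical spectral law of $\X$ tends to that of $\Lambda$. By polynomial approximation, every continuous $f$ satisfies
\begin{equation}\label{eq:fX}
\max_{i,j}\big|f(\X)_{ij}-\E[f(\Lambda)]\,1_{i=j}\big|\to0.
\end{equation}

Let $\bar\lambda$ be the top of the support of $\Lambda$. If $w=\E(\gamma-\Lambda)^{-1}$ for some $\gamma>\bar\lambda$, set $\cR(w)=\gamma-1/w$, and set $\cR(0)=0$. This is the R-transform of $\Lambda$. When $\bar\lambda<1$ it is defined on $[0,1]$ (Lemma \ref{lem:R}). We write
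\[\cG(w)=\int_0^w\cR(x)\,\d x,\qquad H(m)=-\frac{1+m}2\log\frac{1+m}2-\frac{1-m}2\log\frac{1-m}2,\]
and $\langle\cdot\rangle$ for the Gibbs average over independent replicas $\btheta,\btheta'$.

\begin{theorem}\label{thm:RS}
Suppose Assumption \ref{assump:X} holds and $\limsup_n\lambda_{\max}(\X)<1$. Fix $h\in\R$ and let $\xi\sim\cN(0,1)$. Then the equation
\begin{equation}\label{eq:fixedpoint}
q=\E\tanh^2\big(h+\sqrt{q\cR'(1-q)}\,\xi\big)
\end{equation}
has a unique solution $q_*\in[0,1]$, and the following hold.
\begin{enumerate}[(a)]
\item Let $\S$ be diagonal with i.i.d.\ uniform signs. For the model \eqref{eq:ising} with couplings $\S\X\S$, almost surely $\langle(n^{-1}\btheta^\top\btheta'-q_*)^2\rangle\to0$ and
\begin{align}
\frac1n\log\cZ\to{}&\E\log2\cosh\big(h+\sqrt{q_*\cR'(1-q_*)}\,\xi\big)+\frac12\cG(1-q_*)\notag\\
&+\frac12q_*\cR(1-q_*)-\frac12q_*(1-q_*)\cR'(1-q_*).\label{eq:RS}
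\end{align}
If $h=0$, the same holds for $\X$ itself.
\item The same limits hold, for any $h$, if the couplings have the eigenvalues of $\X$ and Haar-distributed eigenvectors.
\end{enumerate}
\end{theorem}

Random eigenvalues are covered by conditioning on them. Proposition \ref{prop:failure}(a) below shows that the constant $1$ cannot be increased.

\subsection{The exact threshold for universality}
Let $h=0$, and define
\[\phi_\lambda(m)=\frac\lambda2m^2+H(m)+\frac12\cG(1-m^2).\]
Then $\phi_\lambda(0)=\log2+\frac12\cG(1)$ is the value of \eqref{eq:RS}.

\begin{theorem}\label{thm:threshold}
Let $h=0$, $\bar\lambda<1$, and $\lambda\ge\bar\lambda$. If Assumption \ref{assump:X} holds and $\limsup_n\lambda_{\max}(\X)\le\lambda$, then
\[\phi_\lambda(0)\le\liminf_{n\to\infty}\frac1n\log\cZ\le\limsup_{n\to\infty}\frac1n\log\cZ\le\max_{m\in[0,1]}\phi_\lambda(m).\]
Each of the two bounds is the limit for some such sequence. Hence all these sequences have the same limiting free energy if and only if
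\[\lambda\le\lambda_c:=\inf_{m\in(0,1]}\frac{2\log2-2H(m)+\cG(1)-\cG(1-m^2)}{m^2}.\]
\end{theorem}

Since $2\log2-2H(m)=m^2+m^4/6+\cdots$ has positive coefficients and $\cG$ is convex, we have $1+\cG(1)\le\lambda_c\le1+\cR(1)$. For the semicircle law of variance $\beta^2<1/4$, the same expansion gives $\lambda_c=1+\beta^2$.

\subsection{Orthogonal couplings}
The next result covers symmetric Hadamard matrices and the sine transform, which are the examples in \cite{FMWW}.

\begin{theorem}\label{thm:orthogonal}
Let $h=0$ and $\X=\beta\O$, where $\O$ is symmetric and orthogonal with $\max_{i,j}|O_{ij}|\to0$. If $0<\beta\le6/5$, then
\[\frac1n\log\cZ\to\log2+\frac14\Big(\sqrt{1+4\beta^2}-1-\log\frac{1+\sqrt{1+4\beta^2}}2\Big).\]
\end{theorem}

Sylvester's Hadamard matrix is $O_{xy}=n^{-1/2}(-1)^{x\cdot y}$ for $x,y\in\{0,1\}^{2k}$, where $n=4^k$. On the $\sqrt n$ sites with $x_{2j-1}=x_{2j}$ for all $j$, its entries all equal $n^{-1/2}$. A suitable field therefore leaves a Curie--Weiss model at inverse temperature $\beta$ on these sites. So for $\beta>1$, no dimension-free covariance bound holds uniformly in the field.

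\begin{proposition}\label{prop:failure}
Let $h=0$.
\begin{enumerate}[(a)]
\item For each $\lambda>1$, there are two sequences satisfying Assumption \ref{assump:X}, with the same eigenvalues, norm $\lambda$, and no outliers, whose free energies $n^{-1}\log\cZ$ stay a positive distance apart.
\item For Sylvester's matrix and $\beta>16/e$, the free energy of $\beta\O$ exceeds that of the Haar model with the same eigenvalues by a positive constant, almost surely for all large $n$.
\end{enumerate}
\end{proposition}

All examples in Theorem \ref{thm:threshold} and Proposition \ref{prop:failure} also satisfy the stronger assumption of \cite{FMWW}.

\begin{remark}
We do not determine the exact threshold for a fixed law with $\bar\lambda\ge1$. In particular, for Sylvester's matrix the range $6/5<\beta\le16/e$ is left open. Our results concern Ising spins, and we do not revisit the dynamical limit or the soft spins of \cite{FMWW}.
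\end{remark}

Sections \ref{sec:cov} and \ref{sec:resolvent} develop the tools. Section \ref{sec:RS} proves Theorem \ref{thm:RS}, Section \ref{sec:threshold} proves Theorem \ref{thm:threshold}, and Section \ref{sec:orthogonal} proves Theorem \ref{thm:orthogonal} and Proposition \ref{prop:failure}. Constants $C$ do not depend on $n$. We write $\lambda_+$ for a constant with $\X\preceq\lambda_+\Id$ for all large $n$, and we abbreviate $\X+c\,\Id$ to $\X+c$.

\section{Covariance bound}\label{sec:cov}

\begin{lemma}\label{lem:BL}
Let $\J$ be symmetric with zero diagonal, and suppose that $\T=(\tanh J_{ij})_{i,j}\prec\Id$. For every $\y\in\R^n$, the law $\mu(\btheta)\propto\exp(\frac12\btheta^\top\J\btheta+\y^\top\btheta)$ on $\{\pm1\}^n$ has covariance at most $(\Id-\T)^{-1}$.
\end{lemma}
\begin{proof}
Let $\ell_i=y_i+(\J\btheta)_i$. For a function $g$ on the cube, let $\partial_ig=\frac12(g|_{\theta_i=1}-g|_{\theta_i=-1})$, and set
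\[\zeta_i=e^{-\theta_i\ell_i}\partial_ig,\qquad\cL g=\sum_i\theta_i\zeta_i.\]
The product $\mu(\btheta)e^{-\theta_i\ell_i}$ does not depend on $\theta_i$, so $\langle f\,\cL g\rangle=\sum_i\langle\zeta_i\,\partial_if\rangle$. Thus $\cL$ is self-adjoint on $L^2(\mu)$, and its kernel consists of the constants.

Fix $i\ne j$. We have $\mu(\btheta)e^{-\theta_i\ell_i-\theta_j\ell_j}=W(\btheta)e^{-J_{ij}\theta_i\theta_j}$, where $W>0$ depends on neither $\theta_i$ nor $\theta_j$. Also
\[e^{-J_{ij}\theta_i\theta_j}(\theta_i\theta_j+T_{ij})=\frac{\theta_i\theta_j}{\cosh J_{ij}},\qquad\sum_{\theta_i,\theta_j}\theta_i\theta_j\,\partial_ig\,\partial_jg=4(\partial_i\partial_jg)^2.\]
Hence $\langle(\theta_i\theta_j+T_{ij})\zeta_i\zeta_j\rangle\ge0$. Summing over $i\neq j$ gives $\langle(\cL g)^2\rangle\ge\langle\bzeta^\top(\Id-\T)\bzeta\rangle$.

Now let $f=\u^\top\btheta$, and solve $\cL g=f-\langle f\rangle$. By Cauchy--Schwarz,
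\[\Var f=\langle\u^\top\bzeta\rangle\le\big(\u^\top(\Id-\T)^{-1}\u\big)^{1/2}(\Var f)^{1/2}.\qedhere\]
\end{proof}

For $t\in[0,1]$, define
\[F_t(\y)=\log\sum_{\btheta}\exp\Big(\frac{1-t}2\btheta^\top\X\btheta+\y^\top\btheta\Big),\qquad\m_t=\nabla F_t,\qquad\C_t=\nabla^2F_t.\]
We drop the subscript when $t=0$. Let $\J$ be the off-diagonal part of $(1-t)\X$. Then $\|\T-(1-t)\X\|_\op\le\max_i|X_{ii}|+\max_i\sum_j|X_{ij}|^3\to0$ under Assumption \ref{assump:X}. So if $\lambda_+<1$, then for all large $n$,
\begin{equation}\label{eq:cov}
\|\C_t(\y)\|_\op\le C\quad\text{for all }t\in[0,1]\text{ and }\y\in\R^n.
\end{equation}

\section{Delocalization of resolvents}\label{sec:resolvent}

Assumption \ref{assump:X} is in force from here on. All vectors and matrices are sequences indexed by $n$.

\begin{definition}
A random vector $\z$ is \emph{Poincar\'e} if $\Var f(\z)\le C\,\E\|\nabla f(\z)\|_2^2$ for all smooth $f$. A diagonal matrix $\diag(\psi(\z))$ is \emph{regular} if $\z$ is Poincar\'e and $\psi$ is a smooth $C$-Lipschitz map into $[-C,C]^n$. Regular matrices that appear together are functions of the same $\z$. A random matrix $\Y$ is \emph{delocalized} if $\|\Y\|_\op\le C$ and
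\[\|\Y\|_*:=\Big(\frac1n\E\sum_{i,j}|Y_{ij}|^4\Big)^{1/4}\to0.\]
\end{definition}

Delocalization is preserved by sums and by multiplication with bounded diagonal matrices, and it implies $\E\sum_iY_{ii}^2=o(n)$. By \eqref{eq:fX}, $f(\X)-\E f(\Lambda)$ is delocalized. This remains true if $f$ varies with $n$ in a compact set of continuous functions.

\begin{lemma}\label{lem:words}
Let $\M_0,\ldots,\M_k$ be deterministic and delocalized, and let $\T_1,\ldots,\T_k$ be regular with mean zero. Then $\Y=\M_0\T_1\M_1\cdots\T_k\M_k$ is delocalized.
\end{lemma}
\begin{proof}
We induct on $k$. Write $\Y=\A_l\T_l\B_l$ for $1\le l\le k$, where $\A_l$ and $\B_l$ are delocalized by induction. The chain rule gives $\|\nabla Y_{ij}\|_2^2\le C\sum_l\sum_a(\A_l)_{ia}^2(\B_l)_{aj}^2$. Applying the Poincar\'e inequality to $f$ and to $(f-\E f)^2$ gives $\E(f-\E f)^4\le C\,\E\|\nabla f\|_2^4$. With $\circ$ the entrywise product, we have $\|\B\circ\B\|_\op\le\|\B\|_\op^2$ by the Schur test. Therefore
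\[\sum_{i,j}\E(Y_{ij}-\E Y_{ij})^4\le C\sum_l\E\|(\A_l\circ\A_l)(\B_l\circ\B_l)\|_F^2\le Cn\sum_l\|\A_l\|_*^4=o(n).\]

It remains to show that $\bar\Y=\E\Y$ satisfies $\|\bar\Y\|_F^2=o(n)$. Let $f_a=(\M_k\bar\Y^\top\A_k)_{aa}$. Since $\T_k$ is bounded and centered,
\[\|\bar\Y\|_F^2=\sum_a\E[(\T_k)_{aa}f_a]\le C\Big(n\sum_a\Var f_a\Big)^{1/2}.\]
For $l<k$, write $\A_k=\A_l\T_l\B_l'$, where $\B_l'$ is delocalized by induction. The Poincar\'e and Cauchy--Schwarz inequalities give
\[\sum_a\Var f_a\le C\sum_{l<k}\E\sum_{a,b}(\M_k\bar\Y^\top\A_l)_{ab}^2(\B'_l)_{ba}^2\le Cn\sum_{l<k}\|\B_l'\|_*^2=o(n).\qedhere\]
\end{proof}

For $s\in[0,1]$, let $\cR_s(w)=s\cR(sw)$ be the R-transform of $s\Lambda$. Given $s$, $w$, and a positive diagonal matrix $\V=\diag(v_i)$, we use the notation
\begin{equation}\label{eq:notation}
\begin{gathered}
\rho=\cR_s(w),\qquad\M=(1+w\rho-ws\X)^{-1}-\Id,\qquad\T=\V/w-\Id,\\
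\Q=(\V^{-1}+\rho-s\X)^{-1},\qquad\bP=(\Id-\M\T)^{-1},\qquad\sigma^2=\Var\big[(1+w\rho-ws\Lambda)^{-1}\big].
\end{gathered}
\end{equation}
Lemma \ref{lem:R}(c) shows that $\sigma^2=(1+\sigma^2)w^2\cR_s'(w)$. So for a random variable $v$ with mean $w$,
\begin{equation}\label{eq:AT}
1-\sigma^2\Var[v/w]=(1+\sigma^2)\big(1-\cR_s'(w)\,\E v^2\big).
\end{equation}

\begin{lemma}\label{lem:resolvent}
Let $s$ and $w$ be deterministic, possibly depending on $n$. Suppose that for a constant $c_0>0$ and all $i$,
\[c_0\le w\le1/c_0,\qquad0<v_i\le1/c_0,\qquad\rho+\min(1/w,1/v_i)\ge s\lambda_++c_0.\]
\begin{enumerate}[(a)]
\item $\M$ is delocalized, $\|\Q\|_\op,\|\bP\|_\op\le C$, and $\V^{-1}\Q=\bP(\Id+\M)$.
\item If $\M(\T\M)^k$ is delocalized for every $k$, then so are $\bP\M$ and $\V^{-1}\Q-\Id$.
\item Let $s,w$ be fixed, and let $\T$ be regular with $\E T_{ii}=0$ and $\E T_{ii}^2=\vartheta$ for all $i$, where $\sigma^2\vartheta<1$. Let either $\B=f(\X)$ and $b=\E f(\Lambda)$, or $\B=\M\D\M$ and $b=d\sigma^2$, where $\D$ is regular with mean $d\,\Id$. Then $\bP\B\bP^\top-b/(1-\sigma^2\vartheta)$ is delocalized.
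\end{enumerate}
\end{lemma}
\begin{proof}
(a) The definition of $\cR_s$ gives $\E(1+w\rho-ws\Lambda)^{-1}=1$, so $\M$ is delocalized. We have $0\prec\Q\preceq c_0^{-1}\Id$. Multiplying out shows that $(\Id+\M)\Q^{-1}\V=\Id-\M\T$, which is the stated identity. Both $\V^{-1}\Q=\Id+(s\X-\rho)\Q$ and $(\Id+\M)^{-1}$ are bounded, hence so is $\bP$.

(b) The hypotheses persist when $\T$ is replaced by $z\T$ for $z\in[0,1]$. So $\bP(z)=(\Id-z\M\T)^{-1}$ is bounded on $[0,1]$. By a Neumann series, it is holomorphic and bounded on a fixed connected complex neighborhood of $[0,1]$.

We use the following principle. Let $\Y(z)$ be holomorphic and uniformly bounded on this neighborhood, with delocalized Taylor coefficients at $0$. Then $\Y(1)$ is delocalized. To see this, apply to $\Y(z)$ a linear functional of norm one that attains $\|\Y(1)\|_*$. The resulting scalar functions are uniformly bounded and their Taylor coefficients tend to zero. By Montel's theorem they tend to zero at $z=1$.

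Taking $\Y(z)=\bP(z)\M$ shows that $\bP\M$ is delocalized. Moreover $\V^{-1}\Q-\Id=\bP\M(\Id+\T)$.

(c) Call a product of the form in Lemma \ref{lem:words} a \emph{word}. The identity
\[\M\D\M=d\sigma^2\Id+d(\M^2-\sigma^2)+\M(\D-d)\M\]
shows that in both cases $\B-b$ is a sum of words. Thus $(\M\T)^k(\B-b)(\T\M)^l$ is delocalized. The same identity with $\D=\T^2$ shows that, for $k,l\ge1$,
\[(\M\T)^k(\T\M)^l-\sigma^2\vartheta\,(\M\T)^{k-1}(\T\M)^{l-1}\]
is delocalized. So are $(\M\T)^k$ and $(\T\M)^k$ for $k\ge1$. Hence $(\M\T)^k\B(\T\M)^l-1_{k=l}\,b(\sigma^2\vartheta)^k$ is delocalized for all $k,l\ge0$. Now apply the principle to $\Y(z)=(1-z^2\sigma^2\vartheta)\bP(z)\B\bP(z)^\top-b$.
\end{proof}

Our Poincar\'e vectors will come from diffusions. Call a smooth matrix function of $\z$ \emph{tame} if it is bounded by $C$ in operator norm and $C$-Lipschitz into the Frobenius norm.

\begin{lemma}\label{lem:diffusion}
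Let $\d\z^t=\p_t(\z^t)\d t+\bSigma_t(\z^t)\d\b^t$ on a bounded time interval, where $\b$ is a Brownian motion, $\p_t$ is smooth and $C$-Lipschitz, and $\bSigma_t$ is tame. If $\z^0$ is Poincar\'e, then so is $\z^t$, uniformly in $t$.
\end{lemma}
\begin{proof}
Let $P_{r,t}$ be the transition operators. By Gr\"onwall's inequality, the Jacobian $\J$ of the flow satisfies $\E\|\J\u\|_2^2\le C\|\u\|_2^2$. Hence $\|\nabla P_{r,t}f\|_2^2\le CP_{r,t}\|\nabla f\|_2^2$. The claim follows from
\[\Var f(\z^t)=\Var P_{0,t}f(\z^0)+\int_0^t\E\|\bSigma_r^\top\nabla P_{r,t}f(\z^r)\|_2^2\,\d r.\qedhere\]
\end{proof}

Finally, we describe how to give all coordinates of a noise the same variance. Let $\W$ be tame and let $\dot r\in[1/C,C]$ be a deterministic rate. Set $x_i=(\W\W^\top)_{ii}/\dot r$, $d_i=(1-x_i)/(1+x_i)$, and $\D=\diag(d_i)$. With a second, independent Brownian motion $\b'$, the \emph{normalization} of $\W\d\b$ at rate $\dot r$ is
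\begin{equation}\label{eq:normalize}
\d\n=(\Id+\D)\W\,\d\b+\sqrt{\dot r}\,\D\,\d\b'.
\end{equation}
Its coefficients are tame. Since $(1+d_i)^2x_i+d_i^2=1$, each coordinate of $\n$ has quadratic variation exactly $\dot r\,\d t$. The total quadratic variation of $\d\n-\W\d\b$ has rate
\begin{equation}\label{eq:normerror}
\dot r\sum_id_i^2(1+x_i)\le C\sum_i\big((\W\W^\top)_{ii}-\dot r\big)^2.
\end{equation}

\section{Replica-symmetric overlap and free energy}\label{sec:RS}

\subsection{A reference process}
Fix $c>0$ with $\K:=\X+c\succeq0$, and write $s=1-t$. Since $\|\btheta\|_2^2=n$,
\begin{equation}\label{eq:polchinski}
\partial_tF_t+\tfrac12\Tr\K\C_t+\tfrac12\m_t^\top\K\m_t=\tfrac12cn.
\end{equation}
Let $\d\y^t=\K\p^t\d t+\K^{1/2}\d\b^t$ with $\p^t$ bounded and adapted, and write $\m^t=\m_t(\y^t)$. It\^o's formula gives
\begin{equation}\label{eq:ito}
\E F_T(\y^T)-\E F_0(\y^0)=\frac{cnT}2+\frac12\int_0^T\E\big[\p^{t\top}\K\p^t-(\p^t-\m^t)^\top\K(\p^t-\m^t)\big]\d t.
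\end{equation}
Define the TAP functional
\[\cT_s(\y,\m,w)=\frac s2\m^\top\X\m+\y^\top\m+\sum_iH(m_i)+\frac n2\cG(sw).\]

Call $\a^0\in\R^n$ \emph{homogeneous} if it is Poincar\'e and its coordinates share one law, which does not depend on $n$. Starting from this law, let $\d\alpha^r=\tanh(\alpha^r)\d r+\d b^r$, and let $W(r)=\E\sech^2\alpha^r$. Then $\tanh\alpha^r$ is a martingale and $-W'(r)=\E\sech^4\alpha^r\le W(r)$. Consider the scalar equation
\begin{equation}\label{eq:ODE}
r_0=0,\qquad\dot r_t=\frac{c+\partial_s\cR_s(w_t)}{1+\cR_s'(w_t)W'(r_t)},\qquad w_t=W(r_t),\qquad\rho_t=\cR_s(w_t).
\end{equation}
By Lemma \ref{lem:R}, the numerator is at least $c$ and the denominator lies in $[1+\rho_t-s\lambda_+,1]$. In particular, if $\lambda_+<1$, a solution exists on $[0,1]$. Differentiating $\rho_t$ shows that
\begin{equation}\label{eq:conserved}
\dot r_t+\dot\rho_t=c.
\end{equation}

\begin{lemma}\label{lem:reference}
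Let $\a^0$ be homogeneous. Suppose \eqref{eq:ODE} has a solution on $[0,T]$, where $T\le1$, with $1+\rho_t>(1-t)\lambda_+$ throughout. Then there is a process $\a^t$, adapted to a filtration in which $\b$ is a Brownian motion, with the following properties.
\begin{enumerate}[(a)]
\item Each $\a^t$ is homogeneous with $\E\sech^2a_i^t=w_t$, and $\hm^t=\tanh\a^t$ is a martingale.
\item Let $\y^0=\a^0-(\X-\rho_0)\hm^0$ and $\d\y^t=\K\hm^t\d t+\K^{1/2}\d\b^t$. Then
\[\E\|\y^t-\a^t+(s\X-\rho_t)\hm^t\|_2^2=o(n).\]
\item The values $\cT^t=\cT_{1-t}(\y^t,\hm^t,w_t)$ satisfy
\[\E\cT^T-\E\cT^0=\frac{cnT}2+\frac12\int_0^T\E\,\hm^{t\top}\K\hm^t\,\d t+o(n).\]
\end{enumerate}
\end{lemma}
\begin{proof}
{\bf Part (a).} Use \eqref{eq:notation} with $w=w_t$ and $\V=\diag(\sech^2a_i)$. Lemma \ref{lem:resolvent}(a) applies for every $\a\in\R^n$. So
\[\W=\V^{-1}\Q\K^{1/2}=\bP(\Id+\M)\K^{1/2}\]
is a tame function of $\a$. Let $\d\n$ be the normalization of $\W\d\b$ at rate $\dot r_t$, and solve
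\[\d\a^t=\dot r_t\tanh(\a^t)\,\d t+\d\n^t.\]
By L\'evy's characterization, each $a_i^t$ has the law of $\alpha^{r_t}$, and $\d\hm=\V\d\n$. Lemma \ref{lem:diffusion} shows that $\a^t$ is Poincar\'e.

\medskip
{\bf Part (b).} Apply Lemma \ref{lem:resolvent}(c) with $\B=(\Id+\M)\K(\Id+\M)$. Lemma \ref{lem:R}(c) gives $b=(1+\sigma^2)(c+\partial_s\cR_s(w_t))$. By \eqref{eq:AT} and \eqref{eq:ODE}, $b/(1-\sigma^2\vartheta)=\dot r_t$. Thus
\begin{equation}\label{eq:rownorms}
\E\sum_i\big((\W\W^\top)_{ii}-\dot r_t\big)^2=o(n).
\end{equation}
By \eqref{eq:conserved},
\[\d\big(\a-(s\X-\rho)\hm\big)=\K\hm\,\d t+\big(\Id-(s\X-\rho)\V\big)\d\n,\]
and $(\Id-(s\X-\rho)\V)\W=\K^{1/2}$. Part (b) now follows from \eqref{eq:normerror}, \eqref{eq:rownorms}, and dominated convergence in $t$.

\medskip
{\bf Part (c).} Fix $t<1$, and write $\approx$ for equality of expectations up to $o(n)$. By \eqref{eq:normerror} and \eqref{eq:rownorms}, we may replace $\d\hm$ by $\Q\K^{1/2}\d\b$ in the It\^o corrections. Using $H''(m)=-1/(1-m^2)$, the drift of $\cT^t$ is
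\[\approx\hm^\top\K\hm-\frac12\hm^\top\X\hm+\Tr\K\Q+\frac s2\Tr\X\Q\K\Q-\frac n2w\dot r+\frac n2\Big(\rho\dot w-\frac{w\rho}s\Big).\]
We have $s\X=\V^{-1}+\rho-\Q^{-1}$, $(\Q\K\Q)_{ii}=v_i^2(\W\W^\top)_{ii}$, and $\dot w=-\dot r\,\E v_i^2$. So \eqref{eq:rownorms} and Lemmas \ref{lem:words} and \ref{lem:resolvent}(b) give
\[s\Tr\X\Q\K\Q\approx nw\dot r-n\rho\dot w-\Tr\K\Q,\qquad\Tr\K\Q\approx\frac{nw\rho}s+cnw.\]
Since $\E\|\hm\|_2^2=n(1-w)$, the drift is $\approx\frac12\hm^\top\K\hm+\frac12cn$. It is $O(n)$ uniformly in $t$, so we may integrate.
\end{proof}

\begin{proposition}\label{prop:TAP}
Suppose $\lambda_+<1$. Let $\a$ be homogeneous, and set $\hm=\tanh\a$, $w=\E\sech^2a_1$, and $\y=\a-(\X-\cR(w))\hm$. Then
\[\E\|\m(\y)-\hm\|_2^2=o(n),\qquad\E F(\y)=\E\cT_1(\y,\hm,w)+o(n).\]
\end{proposition}
\begin{proof}
Apply Lemma \ref{lem:reference} with $\a^0=\a$ and $T=1$, and let $\e^t=\m_t(\y^t)-\hm^t$. Differentiating \eqref{eq:polchinski} in $\y$ shows that $\e^t$ has drift $-\C_t\K\e^t$. By \eqref{eq:cov},
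\[\frac{\d}{\d t}\E\|\e^t\|_2^2\ge-C\,\E\|\e^t\|_2^2,\qquad\text{so}\qquad\E\|\e^t\|_2^2\le C\,\E\|\e^1\|_2^2.\]
At $t=1$ we have $\e^1=\tanh\y^1-\tanh\a^1$, and $\E\|\y^1-\a^1\|_2^2=o(n)$ by Lemma \ref{lem:reference}(b). So $\E\|\e^t\|_2^2=o(n)$ uniformly in $t$, which includes the first claim.

Next, $F_1(\y^1)=\sum_i\log2\cosh y_i^1$ and $\cT^1=\sum_i\log2\cosh a_i^1+(\y^1-\a^1)^\top\hm^1$. These differ by $o(n)$ in mean. Comparing \eqref{eq:ito} with Lemma \ref{lem:reference}(c) gives the second claim.
\end{proof}

\subsection{The external field}
Let $\s=\S\1$. The change of variables $\btheta\mapsto\S\btheta$ turns the model of Theorem \ref{thm:RS}(a) into the model with couplings $\X$ and field $h\s$. We now construct a homogeneous approximate solution of the TAP equations in this field. We use their memory-free form \cite{CO,FW}.

Let $q$ solve \eqref{eq:fixedpoint}. Then $q<1$, and we set $w=1-q$ and $r=q\cR'(w)$. Use \eqref{eq:notation} with this $w$ and $s=1$. For independent $g\sim\cN(0,1)$ and $\xi^*\sim\cN(0,r)$, let
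\[a^*=h\sign(g)+\xi^*,\qquad u^*=\tanh(a^*)/w-\xi^*,\qquad\vartheta^*=\Var[\sech^2(a^*)/w].\]
Gaussian integration by parts gives $\E[\xi^*\tanh a^*]=rw$, so $\E(u^*)^2=q/w^2-r$. By Lemma \ref{lem:R} and \eqref{eq:AT}, if $\lambda_+<1$ then
\begin{equation}\label{eq:ustar}
\sigma^2\,\E(u^*)^2=r,\qquad\sigma^2\vartheta^*<1.
\end{equation}

\begin{lemma}\label{lem:field}
Suppose $\lambda_+<1$ and $h\ne0$, and let $\eps>0$. There is a homogeneous vector $\a$, coupled with $\s$, such that $(s_i,a_i)$ has a law independent of $i$ and $n$ that is within Wasserstein-2 distance $\eps$ of the law of $(\sign(g),a^*)$, and
\[\limsup_{n\to\infty}\frac1n\E\|\a-h\s-(\X-\cR(w))\tanh\a\|_2^2\le\eps.\]
\end{lemma}
\begin{proof}
For $t\in[0,1]$ and $x\in[0,r]$, define, with independent standard Gaussians $g',g''$,
\[U_{t,x}(b,\xi)=\frac1w\E\tanh\big(h\sign(b+\sqrt{1-t}\,g')+\xi+\sqrt{r-x}\,g''\big)-\xi.\]
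Let $\psi(t,x)=\sigma^2\E\,U_{t,x}(\sqrt t\,g',\sqrt x\,g'')^2$. For $t<1$, the heat equation and Jensen's inequality give
\[\partial_t\psi=\sigma^2\E(\partial_bU)^2>0,\qquad0\le\partial_x\psi=\sigma^2\E(\partial_\xi U)^2\le\sigma^2\vartheta^*<1.\]
Also $\psi(0,0)=0$ and $\psi(1,r)=r$. So the equation $\psi(t,r_t)=r_t$ defines a continuous increasing function with $r_0=0$ and $r_1=r$. For $t<1$ it satisfies $\dot r_t=\partial_t\psi/(1-\partial_x\psi)$.

Fix $T<1$. For $t\le T$, the first and second derivatives of $U=U_{t,r_t}$ are bounded. As functions of $(\b,\bxi)\in\R^{2n}$, set
\[\T=\diag(\partial_\xi U(b_i,\xi_i)),\qquad\D=\diag(\partial_bU(b_i,\xi_i)),\qquad\W=(\Id-\M\T)^{-1}\M\D.\]
The diagonal entries of $w(\Id+\T)$ lie in $(0,1]$, so $\W$ is tame by Lemma \ref{lem:resolvent}(a). Let $\W^\circ$ be $\W$ with its diagonal set to zero. Let $\bxi^0=0$, and let $\d\bxi^t$ be the normalization of $\W^\circ\d\b^t$ at rate $\dot r_t$.

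Each $\xi_i^t$ has quadratic variation $r_t$ and zero covariation with $b_i^t$. By L\'evy's characterization, $b_i$ and $\xi_i$ are independent Gaussian martingales. Hence $\E\T=0$, and $\u^t=U_{t,r_t}(\b^t,\bxi^t)$ satisfies $\u^0=0$ and $\d\u=\D\,\d\b+\T\,\d\bxi$. Thus
\[\d(\bxi-\M\u)=(\Id-\M\T)(\d\bxi-\W\d\b).\]
The vector $(\b^t,\bxi^t)$ is Poincar\'e by Lemma \ref{lem:diffusion}. By Lemmas \ref{lem:words} and \ref{lem:resolvent}(b), $\E\|\W-\W^\circ\|_F^2=o(n)$. By Lemma \ref{lem:resolvent}(c) with $\B=\M\D^2\M$, the matrix $\W\W^\top-\dot r_t$ is delocalized. So \eqref{eq:normerror} gives $\E\|\bxi^T-\M\u^T\|_2^2=o(n)$.

Take $\s=\sign(\b^1)$ and $\a=h\,\E[\s\mid\b^T]+\bxi^T$. This $\a$ is a Lipschitz function of $(\b^T,\bxi^T)$, so it is homogeneous. As $T\to1$, the scalar variables $a_i-hs_i-\xi_i^T$ and $u_i^T-(\tanh(a_i)/w-\xi_i^T)$ tend to zero in $L^2$, and their laws do not depend on $i$ or $n$. Finally, for any vectors $\bxi$ and $\m$,
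\[(\Id+\M)^{-1}\big(\bxi-\M(\m/w-\bxi)\big)=\bxi-(\X-\cR(w))\m.\]
The lemma follows by taking $T$ close to $1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:RS}]
{\bf Part (a).} A solution $q$ of \eqref{eq:fixedpoint} exists by the intermediate value theorem.

Suppose first that $h=0$. Then $u^*$ is an odd function of $\xi^*$, and the Gaussian Poincar\'e inequality gives $\E(u^*)^2\le r\vartheta^*$. By \eqref{eq:ustar}, $r=0$, and hence $q=0$. Proposition \ref{prop:TAP} with $\a=0$ gives \eqref{eq:RS}, and $\m(0)=0$ by symmetry.

Now suppose $h\ne0$. Apply Proposition \ref{prop:TAP} to the vector $\a$ of Lemma \ref{lem:field}. Write $w_\eps=\E\sech^2a_1$. The definition of $\y$ and the identity $H(\tanh a)=\log2\cosh a-a\tanh a$ give
\[\cT_1(\y,\hm,w_\eps)=\sum_i\log2\cosh a_i-\frac12(\a-\y)^\top\hm+\frac12\cR(w_\eps)\|\hm\|_2^2+\frac n2\cG(w_\eps).\]
We let $n\to\infty$ and then $\eps\to0$. In this limit $w_\eps\to w$ and $n^{-1}\E\|\y-h\s\|_2^2\to0$. The function $F$ is $\sqrt n$-Lipschitz, and $\m$ is $C$-Lipschitz by \eqref{eq:cov}. Therefore
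\[\frac1n\E\|\m(h\s)\|_2^2\to q,\qquad\frac1n\E F(h\s)\to\E\log2\cosh a^*-\frac{rw}2+\frac{q\cR(w)}2+\frac{\cG(w)}2.\]
The first limit shows that $q$ is unique. The second is \eqref{eq:RS} in expectation.

Flipping one sign changes $F(h\s)$ by at most $2|h|$. Also, since $e^{\delta\theta_i}$ is affine in $\theta_i$, shifting $y_i$ by $\delta$ changes $\m(\y)$ by
\[\frac{\tanh\delta}{1+m_i\tanh\delta}\,\c_i,\]
where $\c_i$ is the $i$th column of $\C(\y)$. By \eqref{eq:cov}, at every $\s$ the squared changes of $\|\m(h\s)\|_2^2$ under the $n$ single flips sum to at most $Cn$. Concentration on the cube \cite[Chapter 5]{BLM} shows that both quantities deviate from their means by more than $\eps n$ with exponentially small probability. This gives almost sure convergence. For any $h$, the overlap concentrates under the Gibbs measure because
\[\big\langle(\btheta^\top\btheta'-\|\m\|_2^2)^2\big\rangle=\Tr\C^2+2\m^\top\C\m\le Cn.\]

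\medskip
{\bf Part (b).} Let $\X'$ be the Haar model. By polarization and concentration on the sphere, each entry of $(\X')^k-n^{-1}\Tr(\X')^k$ exceeds $x$ in absolute value with probability at most $Ce^{-c_knx^2}$. So there are sets of matrices that contain $\X'$ except with summable probability, and such that every sequence chosen from them satisfies Assumption \ref{assump:X}. The convergence of expectations in (a) is uniform over these sets, since otherwise a worst sequence would contradict it. The deviation bounds are uniform as well. As $\S\X'\S$ has the law of $\X'$, the Borel--Cantelli lemma gives (b).
\end{proof}

\section{TAP upper bound and the universality threshold}\label{sec:threshold}

The next bound holds at every external field. The weights in case (B) are needed only in Section \ref{sec:orthogonal}. We use that for $\Lambda=\pm\beta$ with equal probabilities, $\cR$ is defined for all $w>0$ and
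\begin{equation}\label{eq:Rpm}
\cR(w)=\sqrt{\beta^2+\frac1{4w^2}}-\frac1{2w}\ge\beta-\frac1{2w}.
\end{equation}

\begin{proposition}\label{prop:upper}
Suppose $\lambda_+<1$. Let $\bOmega=\diag(\omega_i)$ be deterministic, and suppose that one of the following holds.
\begin{enumerate}[(A)]
\item $\bOmega=\Id$.
\item $\X=\beta\O$ with $\O$ symmetric and orthogonal and $\beta=\lambda_+$. The weights satisfy $0<\omega_i\le\bar\omega$ for a constant $\bar\omega<2$, and $\O((\bOmega-\Id)\O)^k$ is delocalized for every $k$.
\end{enumerate}
Then, uniformly over $\y\in\R^n$,
\[F(\y)\le\max_{\m\in[-1,1]^n}\Big\{\frac12\m^\top\X\m+\y^\top\m+\sum_iH(m_i)+\frac12\sum_i\omega_i\,\cG\Big(\frac{1-m_i^2}{\omega_i}\Big)\Big\}+o(n).\]
\end{proposition}
\begin{proof}
In case (B), $\omega\,\cG(v/\omega)$ extends continuously to $(v,\omega)\in[0,1]\times[0,2]$. Replacing $\bOmega$ by $(1-\eps)\bOmega+\eps\Id$, we may therefore assume that $\omega_i\ge\eps$ for a fixed $\eps\in(0,1)$.

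Write $\m=\m(\y)$, $v_i=1-m_i^2$, and $\V=\diag(v_i)$. Let $\c_i$ be the $i$th column of $\C(\y)$, so that its $i$th entry is $v_i$. Define
\[\cO(\y)=F(\y)-\y^\top\m-\frac12\m^\top\X\m-\sum_iH(m_i).\]
It suffices to show that $\cO(\y)\le\frac12\sum_i\omega_i\cG(v_i/\omega_i)+o(n)$. The entropy of the Gibbs measure is at most $\sum_iH(m_i)$, so
\begin{equation}\label{eq:crude}
\cO(\y)\le\tfrac12\Tr\X\C\le\tfrac12\Tr\V.
\end{equation}

\medskip
{\bf Step 1 (localization on a subset).} Let $L=L_t\subset\{1,\ldots,n\}$ be deterministic and piecewise constant in $t$, and let $\bL$ be the coordinate projection onto $L$. From a deterministic initial field, run
\[\d\y^t=\bL\m(\y^t)\,\d t+\bL\,\d\b^t.\]
Differentiating the identity $\partial_i^2F+m_i^2=1$ shows that $\d\m=\C\bL\,\d\b$. It\^o's formula then gives
\[\frac{\d}{\d t}\E\cO(\y^t)=\frac12\sum_{i\in L}\E\big[\c_i^\top(\V^{-1}-\X)\c_i-v_i\big],\qquad\frac{\d}{\d t}\E v_j=-\sum_{i\in L}\E C_{ij}^2.\]
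Set $w_j=\E v_j/\omega_j$ and $\Phi(t)=\E\cO(\y^t)-\frac12\sum_j\omega_j\cG(w_j)$. Then
\begin{equation}\label{eq:sumrule}
\Phi'(t)=\frac12\sum_{i\in L}\E\big[\c_i^\top\big(\V^{-1}+\diag(\cR(w_j))-\X\big)\c_i-v_i\big].
\end{equation}
Each $w_j$ is nonincreasing, with $|\dot w_j|\le C$ by \eqref{eq:cov}. For $j\in L$ we have $\dot w_j\le-\eps w_j^2$. On bounded time intervals, $\V$ is regular by \eqref{eq:cov} and Lemma \ref{lem:diffusion}.

\medskip
{\bf Step 2 (comparison with the top level).} Let $w_*=\max_jw_j\le1/\eps$, and suppose that $w_*\ge\eta$ for a fixed $\eta\in(0,1)$. By Lemma \ref{lem:R}, the differences $\Delta_j=\cR(w_*)-\cR(w_j)$ satisfy
\[0\le\Delta_j\le\min(\lambda_+,\,1-w_j/w_*).\]
Set $b_j=\max\{1/(1-\Delta_j),\,w_*\omega_j\}$. Then $\E v_j/(1-\Delta_j)\le w_*\omega_j\le b_j$. So there are deterministic $x_j\in[0,1]$ for which
\[v_j'=(1-x_j)\frac{v_j}{1-\Delta_j}+x_jb_j\quad\text{has mean }w_*\omega_j.\]
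Since $v_j\le1$, we have $v_j/(1-\Delta_j)\le v_j'\le b_j$, and hence
\begin{equation}\label{eq:compare}
1/v_j'+\cR(w_*)\le1/v_j+\cR(w_j).
\end{equation}

We apply Lemma \ref{lem:resolvent} with $s=1$, $w=w_*$, and $\V'=\diag(v_j')$. Its positivity condition holds because $1-\Delta_j+\cR(w_*)\ge1$ and because $\cR(w_*)+1/(w_*\max(\omega_j,1))$ exceeds $\lambda_+$ by a constant. The latter follows from $w_*\le1$ in case (A), and from \eqref{eq:Rpm} in case (B). Moreover,
\[\T=(\V'-\E\V')/w_*+(\bOmega-\Id).\]
Expand $\M(\T\M)^k$ along this sum. Each term alternates between centered regular matrices and deterministic blocks $\M((\bOmega-\Id)\M)^l$. These blocks are delocalized, since in case (B) the matrix $\M$ is a bounded multiple of $\O$. By Lemmas \ref{lem:words} and \ref{lem:resolvent}(b), the matrix $\Q'=(\V'^{-1}+\cR(w_*)-\X)^{-1}$ satisfies
\[\E\sum_i|Q'_{ii}-v_i'|=o(n).\]
This is uniform in the initial field, the sets $L_t$, and bounded $t$, because the lemmas apply to every sequence of these choices.

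As $\Q'\succ0$, we have $\c_i^\top\Q'^{-1}\c_i\ge2v_i-Q'_{ii}$. With \eqref{eq:sumrule} and \eqref{eq:compare}, this gives
\begin{equation}\label{eq:drift}
\Phi'(t)\ge-\frac12\sum_{i\in L}\omega_i(w_*-w_i)-o(n).
\end{equation}

\medskip
{\bf Step 3 (choice of the subset).} Take $\delta>0$ small compared with $\eta$. At each time $k\delta$, stop if $w_*\le2\eta$. Otherwise use $L=\{i:w_i\ge w_*-\delta\}$ until time $(k+1)\delta$.

During such a step, each $i\in L$ has $w_i\ge\eta$ and $w_*-w_i\le C\delta$. Each such $w_i$ falls by at least $\eps\eta^2\delta$, and hence so does $w_*$. We therefore stop at a time $T\le(\eps\eta)^{-2}+1$. By \eqref{eq:crude} and $\cG\ge0$, we have $\Phi(T)\le2\eta n$. Integrating \eqref{eq:drift} gives
\[\Phi(0)\le2\eta n+C\delta Tn+o(n).\]
Let $n\to\infty$, then $\delta\to0$, and then $\eta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:threshold}]
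{\bf The bounds.} Fix $\lambda_0\in(\bar\lambda,1)$, and let $\X_0=\min(\X,\lambda_0)$ in the sense of functional calculus. By \eqref{eq:fX}, $\X_0$ satisfies Assumption \ref{assump:X} with the same $\Lambda$. The matrix $\A=\X-\X_0$ is positive-semidefinite of rank $o(n)$. The lower bound follows from $\X\succeq\X_0$ and Theorem \ref{thm:RS}, and $\X_0$ attains it if $\lambda_0\le\lambda$. If $\lambda=\bar\lambda$, then $\X$ itself attains it.

Let $F^{\X_0}$ be the function $F$ for the couplings $\X_0$. The vectors $\A^{1/2}\btheta$ have an $\eps\sqrt n$-net of size $e^{o(n)}$. If $\u$ is the net point nearest to $\A^{1/2}\btheta$, then
\[\tfrac12\btheta^\top\A\btheta\le\u^\top\A^{1/2}\btheta-\tfrac12\|\u\|_2^2+\tfrac12\eps^2n.\]
Sum over the net, apply Proposition \ref{prop:upper}(A), and maximize over $\u$. This gives
\begin{align*}
\log\cZ&\le\sup_\u\Big\{F^{\X_0}(\A^{1/2}\u)-\frac12\|\u\|_2^2\Big\}+o(n)\\
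&\le\max_\m\Big\{\frac12\m^\top\X\m+\sum_i\Big(H(m_i)+\frac12\cG(1-m_i^2)\Big)\Big\}+o(n)\le n\max_m\phi_\lambda(m)+o(n).
\end{align*}

\medskip
{\bf Sharpness of the upper bound.} Now let $\X_0\1=0$. On $\1^\perp$, let $\X_0$ have Haar eigenvectors and eigenvalues at the quantiles of $\Lambda$. Put $\X=\X_0+\lambda\1\1^\top/n$, so that $\X^k=\X_0^k+\lambda^k\1\1^\top/n$. By concentration on the sphere of $\1^\perp$, both matrices almost surely satisfy Assumption \ref{assump:X}, and also \cite[Assumption 2.9]{FMWW}. Fix such a realization.

For $m\in[0,1)$, apply Proposition \ref{prop:TAP} to $\X_0$ and the deterministic vector $\a=\tanh^{-1}(m)\1$. By convexity of $F^{\X_0}$, for every $\y'$ with $\|\y'\|_2\le C\sqrt n$,
\[F^{\X_0}(\y')\ge m\,\1^\top\y'+nH(m)+\frac n2\cG(1-m^2)-o(n).\]
Take $\y'=\lambda m\1$, and use $\frac\lambda{2n}(\1^\top\btheta)^2\ge\lambda m\,\1^\top\btheta-\frac n2\lambda m^2$. This shows that $\log\cZ\ge n\phi_\lambda(m)-o(n)$, so the upper bound is attained. The two bounds agree exactly when $\lambda\le\lambda_c$.
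\end{proof}

\section{Orthogonal couplings}\label{sec:orthogonal}

We follow the flow of Section \ref{sec:RS} until the couplings have norm below $1$. We then use Proposition \ref{prop:upper}, with weights adapted to the reference process, to show that the true process gains nothing by leaving it. This is a duality argument for the Bou\'e--Dupuis control problem \cite{BD}.

\begin{proof}[Proof of Theorem \ref{thm:orthogonal}]
Assumption \ref{assump:X} holds with $\Lambda=\pm\beta$, and by \eqref{eq:Rpm} the claimed limit is $\log2+\frac12\cG(1)$. By Theorem \ref{thm:RS}, we may assume that $1\le\beta\le6/5$. Since $7/5<\sqrt2$, we can choose $\beta_0<1$ so close to $1$ that
\begin{equation}\label{eq:beta0}
2\beta-\beta_0\le d:=\sqrt{1+\beta_0^2},\qquad\beta-\beta_0+\tfrac45-(d-1)<\log2.
\end{equation}
Take $c=\lambda_+=\beta$, $\a^0=0$, and $T=1-\beta_0/\beta$. Note that $\cR_{1-T}(1/2)=d-1$.

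\medskip
{\bf Step 1 (lower bound).} While $w_t>1/2$, \eqref{eq:Rpm} gives $1+\rho_t>(1-t)\beta$, so the solution of \eqref{eq:ODE} continues. Also $\rho_0\le4/5$. By \eqref{eq:conserved} and \eqref{eq:beta0},
\[r_t=\beta t+\rho_0-\rho_t\le\beta-\beta_0+\tfrac45-(d-1)<\log2.\]
Since $w_t\ge e^{-r_t}$, it follows that $w_t$ stays above $1/2$ on $[0,T]$, and Lemma \ref{lem:reference} applies.

Proposition \ref{prop:TAP} for $\beta_0\O$ and $\a^T$, together with Lemma \ref{lem:reference}(b), gives $\E F_T(\y^T)=\E\cT^T+o(n)$. Drop the last term in \eqref{eq:ito} and use Lemma \ref{lem:reference}(c). We obtain
\[\log\cZ\ge\cT^0-o(n),\qquad\cT^0=n\log2+\frac n2\cG(1).\]

\medskip
{\bf Step 2 (a quadratic bound at time $T$).} Let $\omega_i=\sech^2(a_i^T)/w_T\le1/w_T<2$. Then $\bOmega-\Id$ is regular and centered. By Lemma \ref{lem:words}, every subsequence has a further subsequence along which condition (B) of Proposition \ref{prop:upper} holds almost surely. So that proposition applies to $\beta_0\O$ with these random weights. Its error is $o(n)$ in probability, and it is at most $n$ by \eqref{eq:crude}, so it is $o(n)$ in mean.

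Write $R=\cR_{1-T}$ and $G(w)=\int_0^wR$. With $x=R(w)/\beta_0\in(0,1)$, \eqref{eq:Rpm} gives
\[wR'(w)=\beta_0\,\frac{x(1-x^2)}{1+x^2}\le\frac13,\]
because $1+x^2-3x(1-x^2)=3x(x-\frac12)^2+(2x-1)^2+\frac x4$. For $v=1-m^2$ and $w=v/\omega$, it follows that $R(1/\omega)-R(w)\le\frac13\log\frac1v\le\frac{1-v}{3v}$. Hence, for $\omega<2$,
\[-\frac{\d^2}{\d m^2}\Big[H(m)+\frac\omega2G\Big(\frac v\omega\Big)\Big]=1+R(w)+\frac{1-v}v\big(1-2wR'(w)\big)\ge1+R(1/\omega)\ge d.\]
So the objective in Proposition \ref{prop:upper} has Hessian at most $\beta_0\O-d$. By \eqref{eq:beta0}, this is at most $-T\K$.

Consider this objective in the field $\y^T$, at the point $\hm^T$. There $(1-m_i^2)/\omega_i=w_T$ for every $i$, so its mean value is $\E\cT^T$. Its gradient has mean squared norm $o(n)$ by Lemma \ref{lem:reference}(b). Since $\sup_\z\{\z^\top\K\u-\frac T2\z^\top\K\z\}=\frac1{2T}\u^\top\K\u$, every bounded random vector $\u$ satisfies
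\begin{equation}\label{eq:quadratic}
\E F_T(\y^T+\K\u)\le\E\cT^T+\E\,\hm^{T\top}\K\u+\frac1{2T}\E\,\u^\top\K\u+o(n).
\end{equation}

\medskip
{\bf Step 3 (upper bound).} With the same Brownian motion, let $\tilde\y^0=0$ and $\d\tilde\y^t=\K\m_t(\tilde\y^t)\d t+\K^{1/2}\d\b^t$. Set $\e^t=\m_t(\tilde\y^t)-\hm^t$ and $\u=\int_0^T\e^t\d t$, so that $\tilde\y^T=\y^T+\K\u$. By \eqref{eq:ito},
\[\log\cZ=\E F_T(\y^T+\K\u)-\frac{cnT}2-\frac12\int_0^T\E\,(\hm^t+\e^t)^\top\K(\hm^t+\e^t)\,\d t.\]
As $\hm^t$ is a martingale, $\E\,\hm^{T\top}\K\u=\int_0^T\E\,\hm^{t\top}\K\e^t\,\d t$. By Cauchy--Schwarz, $\u^\top\K\u\le T\int_0^T\e^{t\top}\K\e^t\,\d t$. Inserting \eqref{eq:quadratic} and Lemma \ref{lem:reference}(c) gives $\log\cZ\le\cT^0+o(n)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:failure}]
Consider the Haar model with eigenvalue $\lambda$ of multiplicity $\lfloor\eps n\rfloor$ and all other eigenvalues $-b$, where $b=\lambda\eps/(1-\eps)$ and $\eps\le1/2$. For fixed $\btheta$, we have $\btheta^\top\X\btheta/n=(\lambda+b)x-b$, where $x$ has the Beta law with parameters $\lfloor\eps n\rfloor/2$ and $(n-\lfloor\eps n\rfloor)/2$. By Laplace's method and Markov's inequality, almost surely
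\begin{equation}\label{eq:annealed}
\limsup_{n\to\infty}\frac1n\log\cZ\le\log2+\frac12\max_{x\in(0,1)}\Big\{(\lambda+b)x-b+\eps\log\frac x\eps+(1-\eps)\log\frac{1-x}{1-\eps}\Big\}.
\end{equation}

(a) As $\eps\to0$, the right side tends to $\frac\lambda2m^2+\log2+\frac12\log(1-m^2)$, where $m^2=1-1/\lambda>0$. Comparing power series shows that this is strictly less than $\frac\lambda2m^2+H(m)$.

For the second sequence, keep the eigenvalues, make $\1$ an eigenvector for $\lambda$, and take Haar eigenvectors on $\1^\perp$. Then $\X\succeq\lambda\1\1^\top/n-b$. The Gibbs variational principle with a product measure gives $\frac1n\log\cZ\ge\frac\lambda2m^2+H(m)-\frac b2$. Both sequences are almost surely delocalized as before. It remains to take $\eps$ small and fix realizations.

(b) Sylvester's matrix has trace zero. The $k$th tensor power of $(1,1,1,-1)$ is a vector in $\{\pm1\}^n$ fixed by $\O$, so $\frac1n\log\cZ\ge\beta/2$. In \eqref{eq:annealed}, take $\eps=1/2$ and $\lambda=b=\beta$, and put $u=2(1-x)$. Since $4x(1-x)\le2u$, the Haar free energy is asymptotically at most
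\[\log2+\frac\beta2+\max_{u>0}\Big\{-\frac{\beta u}2+\frac14\log2u\Big\}=\frac\beta2+\frac14\log\frac{16}{e\beta}<\frac\beta2.\qedhere\]
\end{proof}

\appendix
\section{R-transform bounds}

We use the standard fact that $\cR$ is analytic near $0$, with $\cR(0)=\E\Lambda=0$.

\begin{lemma}\label{lem:R}
\begin{enumerate}[(a)]
\item For $w>0$ in the domain of $\cR$, we have $\cR(w)\ge0$ and $0<w\cR'(w)\le\bar\lambda-\cR(w)$.
\item If $\bar\lambda<1$, the domain contains $[0,1]$. For $0\le y<x$ in the domain, $\cR(x)-\cR(y)\le1-y/x$.
\item Let $u=(\cR_s(w)+1/w-s\Lambda)^{-1}$ and $\sigma^2=\Var[u/w]$. Then
\[1+\sigma^2=\frac{\E u^2}{w^2}=\frac1{1-w^2\cR_s'(w)},\qquad\partial_s\cR_s(w)=\frac{\E[\Lambda u^2]}{\E u^2}\ge0.\]
\end{enumerate}
\end{lemma}
\begin{proof}
Differentiating $\E u=w$ in $w$ gives $\cR_s'(w)=1/w^2-1/\E u^2$. Differentiating in $s$ gives the formula for $\partial_s\cR_s$. It is nonnegative because $u^2$ is nondecreasing in $\Lambda$ and $\E\Lambda=0$. This proves (c).

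Now take $s=1$ and $\gamma=\cR(w)+1/w$. Since $\Var u>0$, we have $\cR'>0$ and hence $\cR\ge0$. Since $u\le1/(\gamma-\bar\lambda)$,
\[\cR(w)+w\cR'(w)=\gamma-\E u/\E u^2\le\bar\lambda.\]
This proves (a).

If $\bar\lambda<1$, Jensen's inequality gives $\E(1-\Lambda)^{-1}>1$, so the domain contains $[0,1]$. By (a), $w(1-\cR(w))$ is increasing. Therefore $y(\cR(x)-\cR(y))\le(x-y)(1-\cR(x))$. If $y/x\ge1-\cR(x)$, this gives the inequality in (b). Otherwise $\cR(x)-\cR(y)\le\cR(x)<1-y/x$.
\end{proof}

\end{document}
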